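# A chain-rule proof of the discrete Euler–Poincaré theorem of Bobenko and Suris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris proved that a discrete Lagrangian system on a Lie group, invariant under the stabilizer of a vector, reduces to the discrete Euler–Poincaré equations. These equations are variational and preserve a semidirect product Lie–Poisson bracket. Earlier proofs obtain the Poisson property from an auxiliary symplectic structure. We prove it directly: the brackets before and after a step equal the same difference of two mixed second derivatives of the reduced Lagrangian. The computation uses only the chain rule and the commutation relations of invariant vector fields.

## 1. Previous proofs and what is new

The result is Theorem 3.3 of [BS], together with its right-invariant counterpart, Theorem 4.2. Its variational part is a summation by parts. Its substantial part is the Poisson property, for which I know two earlier approaches.

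**Lifting to $T^*G$.** The proof in [BS] has three stages:

1. The unreduced map on $T^*G$ is symplectic [MV].
2. The canonical bracket is expressed in the trivialization $T^*G\cong G\times\mathfrak g^*$.
3. The map and the bracket are passed to the quotient.

The results of the first two stages are quoted in [BS] without proof. For Lagrangians invariant under all of $G$, reduction of a symplectic map is also the method of Ge and Marsden [GM], of Marsden, Pekarsky and Shkoller [MPS1, MPS2], and of the recent paper [C+].

**Groupoids.** Weinstein [W] observed that the differential of a nondegenerate function on a Lie groupoid is a local Lagrangian bisection of the cotangent groupoid, and so generates a Poisson map. This argument is short to state, but it rests on the structure theory of symplectic groupoids [CDW]: source and target are respectively anti-Poisson and Poisson, and their fibres are symplectically orthogonal. See [S, MMS] for this approach. Marrero, Martín de Diego and Martínez [MMM] work with symplectic sections of prolonged Lie algebroids, and they treat the action groupoids relevant here.

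**What is new.** The contribution is the direct proof of the Lemma in Section 4. It consists of one chain-rule formula and three substitutions into it, and it replaces all three stages above, or all of the groupoid theory. It involves no symplectic form, no auxiliary Poisson manifold and no reduction of brackets. It also needs no nondegeneracy, so every smooth branch of the dynamics turns out to be Poisson for an arbitrary Lagrangian (Section 6).

The vector fields and the two Legendre maps below are those of [W, MMM], specialized to this setting. The variational argument is the standard one. The equivalence of the regularity of the two Legendre maps is in [MMM], and the Lemma is an infinitesimal form of the known coisotropy of the step relation (see [S]). I claim novelty only for the direct proof. No result of the cited papers is assumed.

## 2. Statement

Let $G$ be a Lie group with Lie algebra $\mathfrak g$, acting linearly on a vector space $V$. Both are finite-dimensional. Write the actions of $G$ and $\mathfrak g$ as $gv$ and $\xi v$. Fix $a\in V$, with stabilizer $K$ and orbit $O\cong G/K$, and put
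$$Q=G\times O,\qquad Z=\mathfrak g^*\times O.$$

Let $\mathbb L:G\times G\to\mathbb R$ be smooth, with $\mathbb L(hg,h\hat g)=\mathbb L(g,\hat g)$ for $h\in K$. The map
$$\pi:G\times G\to Q,\qquad \pi(g,\hat g)=(W,P)=(g^{-1}\hat g,\ g^{-1}a),$$
is a surjective submersion whose fibres are the $K$-orbits. Hence $\mathbb L=\Lambda\circ\pi$ for a unique smooth function $\Lambda$ on $Q$.

As in [BS], we use the notation
$$\langle d'_W\Lambda,\xi\rangle=\tfrac{d}{dt}\Big|_{0}\Lambda(We^{t\xi},P),\qquad
\langle \mathrm{Ad}^*_gM,\xi\rangle=\langle M,\mathrm{Ad}_g\xi\rangle,\qquad
\langle y\diamond P,\xi\rangle=-\langle y,\xi P\rangle .$$
The *Legendre transformation* is
$$\lambda_+:Q\to Z,\qquad \lambda_+(W,P)=\big(d'_W\Lambda(W,P),\ W^{-1}P\big).$$
The *discrete Euler–Poincaré equations* are
$$(M_{k+1},P_{k+1})=\lambda_+(W_k,P_k),\tag{1}$$
$$\mathrm{Ad}^*_{W_k^{-1}}M_{k+1}=M_k+\nabla_P\Lambda(W_k,P_k)\diamond P_k.\tag{2}$$

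Call $(M_k,P_k)\to(M_{k+1},P_{k+1})$ a *step* if (1) and (2) hold for some $W_k$. The equations are implicit in $W_k$, so, as in [BS, §2], the forward map may be multivalued. A *branch* of it is a smooth map $T$ from an open subset of $Z$ to $Z$ such that every $z\to T(z)$ is a step.

The bracket on $Z$ is
$$\{F,H\}=\langle M,[\xi,\eta]\rangle+\langle\nabla_PF,\eta P\rangle-\langle\nabla_PH,\xi P\rangle,
\qquad \xi=\nabla_MF,\quad \eta=\nabla_MH.\tag{3}$$
On $\mathfrak g^*\times V$, this formula is by definition the Lie–Poisson bracket of the semidirect product $\mathfrak g\ltimes V^*$, whose Lie bracket is
$$[(\xi,y),(\eta,y')]=([\xi,\eta],\ y\circ\eta-y'\circ\xi).$$
It differentiates in $P$ only along orbits, so it restricts to a Poisson bracket on $Z$. A smooth map $T$ is *Poisson* if $\{F\circ T,H\circ T\}=\{F,H\}\circ T$ for all $F,H$.

**Theorem (Bobenko–Suris).**

**(a)** *Let $g_0,\dots,g_N\in G$. Put $P_k=g_k^{-1}a$ and, for $0\le k<N$,*
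$$x_k=(W_k,P_k)=\pi(g_k,g_{k+1}),\qquad M_{k+1}=d'_W\Lambda(x_k).$$
*Then (1) holds, and every sequence satisfying (1) arises in this way. The following are equivalent.*

*(i) The Euler–Lagrange equations $\nabla_1\mathbb L(g_k,g_{k+1})+\nabla_2\mathbb L(g_{k-1},g_k)=0$ hold for $0<k<N$.*

*(ii) Equation (2) holds for $0<k<N$.*

*(iii) The sum $\sum_{k=0}^{N-1}\Lambda(W_k,P_k)$ is stationary at $t=0$ under all variations*
$$W_k(t)=W_k\,e^{t(\eta_{k+1}-\mathrm{Ad}_{W_k^{-1}}\eta_k)},\qquad P_k(t)=P_k-t\,\eta_kP_k+O(t^2),\tag{4}$$
*where $\eta_k\in\mathfrak g$ and $\eta_0=\eta_N=0$.*

**(b)** *Suppose that $\lambda_+$ is invertible, that is, a diffeomorphism onto an open subset of $Z$. Then there is a Poisson local diffeomorphism $B:\lambda_+(Q)\to Z$ such that the steps are exactly the pairs $B(\hat z)\to\hat z$.*

*Consequently every step lies on a locally unique branch of the forward map $(M_k,P_k)\mapsto(M_{k+1},P_{k+1})$, and every branch is Poisson. If the forward map is single-valued, it is the Poisson diffeomorphism $B^{-1}$.*

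Part (b) and its proof remain valid when $Q$ is replaced by an open subset. This covers Legendre transformations that are only locally invertible. An example in Section 6 shows that the mention of branches cannot be omitted.

## 3. Two families of vector fields and part (a)

For $\xi\in\mathfrak g$, define vector fields on $Q$ by
$$X_\xi f(W,P)=\tfrac{d}{dt}\Big|_0f(e^{-t\xi}W,\ e^{-t\xi}P),\qquad
Y_\xi f(W,P)=\tfrac{d}{dt}\Big|_0f(We^{t\xi},\ P).$$
The two curves are $\pi(ge^{t\xi},\hat g)$ and $\pi(g,\hat ge^{t\xi})$. Thus $X_\xi$ and $Y_\xi$ are the images under $\pi$ of the left-invariant fields on the two factors of $G\times G$, and they inherit the relations
$$[X_\xi,X_\eta]=X_{[\xi,\eta]},\qquad [Y_\xi,Y_\eta]=Y_{[\xi,\eta]},\qquad [X_\xi,Y_\eta]=0.\tag{5}$$

Define $\lambda_\pm=(M_\pm,P_\pm):Q\to Z$ by
$$\langle M_-,\xi\rangle=-X_\xi\Lambda,\quad P_-=P,\qquad\qquad
\langle M_+,\xi\rangle=Y_\xi\Lambda,\quad P_+=W^{-1}P.$$
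This agrees with the earlier definition of $\lambda_+$. From the definitions of the fields,
$$X_\xi P_-=-\xi P_-,\qquad Y_\xi P_+=-\xi P_+,\qquad X_\xi P_+=Y_\xi P_-=0.\tag{6}$$
Since $e^{-t\xi}W=We^{-t\,\mathrm{Ad}_{W^{-1}}\xi}$, we also have
$$M_-=\mathrm{Ad}^*_{W^{-1}}M_+-\nabla_P\Lambda\diamond P.$$
So equations (1) and (2) say exactly that, with $x_k=(W_k,P_k)$,
$$(M_k,P_k)=\lambda_-(x_k),\qquad (M_{k+1},P_{k+1})=\lambda_+(x_k).\tag{7}$$

**Proof of (a).** Equation (1) holds because $g_{k+1}^{-1}a=W_k^{-1}g_k^{-1}a$. Conversely, given a sequence satisfying (1), choose $g_0$ with $g_0^{-1}a=P_0$ and set $g_{k+1}=g_kW_k$.

Each of (i)–(iii) says that $E_k:=M_+(x_{k-1})-M_-(x_k)$ vanishes for $0<k<N$. For (i), pair the left side of the equation with $\frac d{dt}\big|_0g_ke^{t\xi}$. The result is
$$X_\xi\Lambda(x_k)+Y_\xi\Lambda(x_{k-1})=\langle E_k,\xi\rangle.$$
For (ii), use (7). For (iii), the velocity of (4) at $t=0$ is $(X_{\eta_k}+Y_{\eta_{k+1}})(x_k)$, so the first variation is
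$$\sum_{k=0}^{N-1}\big(X_{\eta_k}\Lambda+Y_{\eta_{k+1}}\Lambda\big)(x_k)=\sum_{k=1}^{N-1}\langle E_k,\eta_k\rangle.\qquad\blacksquare$$

## 4. The Poisson property

**Lemma.** *Let $x\in Q$. Let $F,H$ be smooth near $\lambda_-(x)$, and let $\hat F,\hat H$ be smooth near $\lambda_+(x)$. Suppose that at $x$*
$$d(F\circ\lambda_-)=d(\hat F\circ\lambda_+),\qquad d(H\circ\lambda_-)=d(\hat H\circ\lambda_+).$$
*Then $\{F,H\}(\lambda_-(x))=\{\hat F,\hat H\}(\lambda_+(x))$.*

**Proof.** Put $f=F\circ\lambda_-$ and $h=H\circ\lambda_-$. Let $\xi,\eta,\hat\xi,\hat\eta$ be the $M$-gradients of $F,H,\hat F,\hat H$ at the given points. These are fixed elements of $\mathfrak g$. Everything below is evaluated at $x$ or at its images $\lambda_\pm(x)$.

For any vector field $D$ on $Q$, the chain rule and the hypothesis give two expressions for $Df$:
$$Df\;=\;-DX_\xi\Lambda+\langle\nabla_PF,DP_-\rangle\;=\;DY_{\hat\xi}\Lambda+\langle\nabla_P\hat F,DP_+\rangle.$$
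The same holds for $h$, with $H,\hat H,\eta,\hat\eta$ in place of $F,\hat F,\xi,\hat\xi$.

Use the first expression for $X$-derivatives and the second for $Y$-derivatives. By (5) and (6),
$$X_\xi h-X_\eta f=-X_{[\xi,\eta]}\Lambda+\langle\nabla_PF,\eta P_-\rangle-\langle\nabla_PH,\xi P_-\rangle=\{F,H\},\tag{8}$$
$$Y_{\hat\xi}h-Y_{\hat\eta}f=Y_{[\hat\xi,\hat\eta]}\Lambda+\langle\nabla_P\hat F,\hat\eta P_+\rangle-\langle\nabla_P\hat H,\hat\xi P_+\rangle=\{\hat F,\hat H\}.\tag{9}$$

Now use the two expressions the other way round. The $P$-terms vanish by (6), and the $X$'s commute with the $Y$'s, so
$$X_\xi h=X_\xi Y_{\hat\eta}\Lambda=-Y_{\hat\eta}f,\qquad\quad X_\eta f=X_\eta Y_{\hat\xi}\Lambda=-Y_{\hat\xi}h.$$
Hence the left sides of (8) and (9) are equal. $\blacksquare$

**Proof of (b).** Put $B=\lambda_-\circ\lambda_+^{-1}$. By (7), the steps are the pairs $B(\hat z)\to\hat z$. The Lemma, applied with $\hat F=F\circ B$ and $\hat H=H\circ B$, says that $B$ is Poisson.

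To see that $B$ is a local diffeomorphism, fix $x\in Q$ and consider the bilinear form on $\mathfrak g$
$$b(\xi,\eta)=X_\xi Y_\eta\Lambda(x)=\langle X_\xi M_+(x),\eta\rangle=-\langle Y_\eta M_-(x),\xi\rangle .$$
If $b(\xi,\cdot)=0$, then $d\lambda_+$ kills $X_\xi(x)$, because $X_\xi P_+=0$. So $X_\xi(x)=0$, and its $W$-component gives $\xi=0$. Thus $b$ is nondegenerate.

A vector killed by $d\lambda_-$ has zero $P$-component, so it equals $Y_\eta(x)$ for some $\eta$. Then $b(\cdot,\eta)=0$, so $\eta=0$. Since $\dim Q=\dim Z$, the maps $\lambda_-$ and $B$ are local diffeomorphisms.

The branches of the forward map are the smooth maps $T$ with $B\circ T=\mathrm{id}$. Near each point they are therefore local inverses of $B$, and the inverse of a Poisson diffeomorphism is Poisson. $\blacksquare$

## 5. The right-invariant theorem

Suppose instead that $\mathbb L(gh,\hat gh)=\mathbb L(g,\hat g)$ for $h\in K$. Write
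$$\mathbb L(g_k,g_{k+1})=\Lambda^{r}(w_k,p_k),\qquad w_k=g_{k+1}g_k^{-1},\qquad p_k=g_ka,$$
and define $\langle m_{k+1},\xi\rangle=\frac d{dt}\big|_0\Lambda^r(e^{t\xi}w_k,p_k)$.

Apply the Theorem to the left-invariant Lagrangian $(g,\hat g)\mapsto\mathbb L(g^{-1},\hat g^{-1})$ and the sequence $g_k^{-1}$. Then
$$W_k=w_k^{-1},\qquad P_k=p_k,\qquad \Lambda(W,P)=\Lambda^r(W^{-1},P),\qquad M_k=-m_k.$$
Equations (1) and (2) become
$$p_{k+1}=w_kp_k,\qquad \mathrm{Ad}^*_{w_k}m_{k+1}=m_k-\nabla_p\Lambda^r(w_k,p_k)\diamond p_k.$$
After $\eta_k$ is replaced by $-\eta_k$, the variations (4) become
$$w_k(t)=e^{t(\eta_{k+1}-\mathrm{Ad}_{w_k}\eta_k)}w_k,\qquad p_k(t)=p_k+t\,\eta_kp_k+O(t^2).$$
These changes of variables preserve invertibility of the Legendre transformation, and $M=-m$ changes the sign of each term of (3). This is Theorem 4.2 of [BS].

## 6. Two complements

The proof is complete at this point. This section concerns the exact scope of part (b).

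**Branches cannot be avoided.** Let $G=(\mathbb C,+)$ act on $V=\mathbb C$ by $v\mapsto e^gv$. Take $a=1$, so that $O=\mathbb C\setminus\{0\}$, and use the pairing $\langle M,\xi\rangle=\operatorname{Re}(M\xi)$. For $\Lambda=\operatorname{Re}(We^{-W}P)$ we find
$$P_+=e^{-W}P,\qquad M_+=(1-W)P_+,\qquad M_-=P_+.$$
Here $\lambda_+:Q\to Z$ is a global diffeomorphism, with inverse $W=1-M_+/P_+$, $P=e^WP_+$. But a forward step requires solving $e^{-W}P_k=M_k$. There is no successor if $M_k=0$, and there are infinitely many otherwise. So the word "map" in [BS, Theorem 3.3] must be understood in the multivalued sense of [BS, §2].

**Invertibility is needed only to produce the branches.**

**Proposition.** *For any smooth $\Lambda$, every branch $T:U\to Z$ of the forward map is Poisson.*

**Proof.** Given smooth $\hat F,\hat H$ on $Z$, put $F=\hat F\circ T$ and $H=\hat H\circ T$. On $\lambda_-^{-1}(U)$ define
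$$u=F\circ\lambda_--\hat F\circ\lambda_+,\qquad v=H\circ\lambda_--\hat H\circ\lambda_+.$$
The set $\Sigma=\{u=0,\ du\ne0\}\cup\{v=0,\ dv\neq0\}$ is a union of two hypersurfaces. The manifolds $Q$ and $Z$ are second countable and have equal dimension, so $\lambda_-(\Sigma)$ has measure zero.

For $z\in U\setminus\lambda_-(\Sigma)$, use (7) to choose $x$ with $\lambda_-(x)=z$ and $\lambda_+(x)=T(z)$. Then $u(x)=v(x)=0$ and $x\notin\Sigma$, so $du=dv=0$ at $x$. The Lemma gives
$$\{F,H\}(z)=\{\hat F,\hat H\}(T(z)).$$
Such points $z$ are dense in $U$, so the identity holds on all of $U$ by continuity. $\blacksquare$
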